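\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\bN}{\overline{\mathcal{N}}}
\newcommand{\bO}{\overline{\mathcal{O}}}
\newcommand{\hz}{\hat{\zeta}}
\newcommand{\vp}{\varphi}
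\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Higher brackets on cyclic (co)homology: short proofs]{Higher brackets on cyclic (co)homology and the operadic Cartan calculus: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Fiorenza and Kowalzig. The first computes the Lie bracket which a homotopy Cartan calculus with Poincar\'e duality induces on cyclic cohomology; we obtain it by showing that this bracket is a Lie derivative. The second provides the Gel'fand-Daletski\u\i-Tsygan homotopy for cyclic opposite modules over operads. Here we pass to a para-cyclic module on which $1-\tau$ is invertible, $\tau$ being the signed cyclic operator. On this module the cap product and the homotopy are two coboundaries of the same operator, and the homotopy formulae follow from the Leibniz rule.
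\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Aims and objectives}
Hochschild cochains act on Hochschild chains by a contraction $\iota$ and a Lie derivative $\cL$, much as multivector fields act on differential forms. The identities of Cartan then hold up to homotopy. The homotopy $\cS$ for $\cL=[B,\iota]$ goes back to Rinehart \cite{Rin}, and the homotopy $\cT$ for $[\iota,\cL]=\iota_{\{\cdot,\cdot\}}$ to Gel'fand, Daletski\u\i\ and Tsygan \cite{GDT}; see also Getzler \cite{Get}.

In the presence of Poincar\'e duality, this calculus produces a Lie bracket. De Thanhoffer de V\"olcsey and Van den Bergh \cite[Thm.~10.2]{dTVdB} showed that the dg-Lie algebra governing the deformations of a Calabi-Yau algebra computes its negative cyclic homology, and that the resulting bracket is a string bracket in the sense of Chas-Sullivan and Menichi \cite{CS,Men}. Fiorenza and Kowalzig \cite[Thm.~A]{FK} extended this to any mixed complex with a homotopy calculus and a duality cocycle. They also showed that every cyclic opposite module over an operad with multiplication carries such a calculus \cite[Thm.~B and Cor.~C]{FK}.

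Their proof of the first theorem, modelled on \cite{dTVdB}, passes through a homotopy Leibniz rule for $\cL_{f\smallsmile g}$ and the homotopy symmetry of this operator in $f$ and $g$. Their second theorem consists of two identities. One is checked in \cite[App.~B]{FK} by comparing twenty-three numbered single, double and triple sums, and the other is left to the reader. The Cartan-Rinehart formula, which is also needed, is quoted from \cite{Kow}. The later work known to us does not shorten these arguments. Chen, Eshmatov and Liu \cite{CEL} take the calculus on homology as given and derive the Jacobi identity for the string bracket from a Batalin-Vilkoviski\u\i\ structure. Yu \cite{Yu} establishes a calculus for open-closed homotopy algebras by explicit computation.

Our aim is to remove these computations. For the first theorem, we observe that the bracket with a class $z$ is the Lie derivative along the Poincar\'e dual of $z$. The operator $\cL_{f\smallsmile g}$ then never appears. For the second, we observe that the sums defining $\cL$, $\cS$ and $\cT$ telescope when multiplied by $1-\tau$. On a cyclic module this factor cannot be cancelled, but every cyclic opposite module is a subquotient of a para-cyclic one on which it is invertible. There, the single operator $\cH_\psi=\pm\,\psi\bullet_0(1-\tau)^{-1}$ generates the calculus:
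\[
\iota_\psi=[b,\cH_\psi]-\cH_{\delta\psi},\qquad
\cT(\psi,\vp)=[\cH_\psi,\cL_\vp]-\cH_{\{\psi,\vp\}},\qquad
\cS_\psi=\cH_e\cL_\psi+B\cH_\psi .
\]

Several ingredients are classical. Para-cyclic modules and the relation $bB+Bb=1-t^{n+1}$ can be found in Getzler-Jones \cite{GJ}, and they are used for calculi in \cite{KK,Kow}. Our identity \eqref{t1} is Gerstenhaber's argument \cite{Ger}, noted for opposite modules in \cite{Kow}. Our identity \eqref{t2} is the familiar $b(1-\tau)=(1-\tau)b'$ of \cite[\S2.1]{Lod}, with an arbitrary operation in place of the product. What we have not seen elsewhere is the derivation of the calculus from $\cH$.

\subsection{Main results}
Notation is explained in the main text. The first result is \cite[Thm.~A]{FK}, with the middle term added; it is proved as Theorem~\ref{bracket}.

\begin{thmA}
Let $M$ be a mixed complex with a homotopy Cartan-Gerstenhaber calculus and a duality cocycle $\zeta$. The induced Lie bracket on $HC^\bullet(M)$ is
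\[
[z,w]=\cL_fw=(-1)^{|z|-1}\beta\big((\pi z)\smallsmile(\pi w)\big),
\]
where $\pi$ and $\beta$ are the maps in Connes' exact sequence and $f$ is the Poincar\'e dual of $\pi z$.
\end{thmA}

Next, let $\cN$ be a cyclic unital opposite module over an operad with multiplication $(\cO,\mu,e)$, and put $\delta=-\{\mu,\cdot\}$. For $\vp\in\cO(p)$, $\psi\in\cO(q)$ and $x\in\cN(n)$, the homotopy of Fiorenza and Kowalzig is
\begin{equation}\label{TFK}
T(\vp,\psi)(x)=\sum_{j=1}^{p-1}\sum_{i=j}^{p-1}(-1)^{n(j-1)+(q-1)(i-j)+p}\,(\vp\circ_{p-i+j}\psi)\bullet_0t^{j-1}(x).
\end{equation}
We set $\cT(\psi,\vp)=(-1)^{q-1}T(\vp,\psi)$. Theorem~\ref{identities} and Lemma~\ref{normal} give the following.

\begin{thmB}
For all $\vp,\psi\in\cO$, one has on $\cN$
\[
[\iota_\psi,\cL_\vp]-\iota_{\{\psi,\vp\}}=[b,\cT(\psi,\vp)]-\cT(\delta\psi,\vp)-(-1)^{q-1}\cT(\psi,\delta\vp).
\]
For normalised $\vp$ and $\psi$, one also has on the normalised complex $\bN$
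\[
[\cS_\psi,\cL_\vp]-\cS_{\{\psi,\vp\}}=[B,\cT(\psi,\vp)].
\]
\end{thmB}

The sum of these two identities is the Gel'fand-Daletski\u\i-Tsygan formula. Since our argument also yields the Cartan-Rinehart formula, we obtain a complete proof of \cite[Cor.~C]{FK} in \S\ref{last}.

\begin{corC}
Let $\zeta\in\cN(d)$ be a cycle such that $\vp\mapsto\iota_\vp\zeta$ induces isomorphisms $H^k(\cO)\cong H_{d-k}(\cN)$ for all $k\in\mathbb Z$. Then
\[
[z,w]=(-1)^{n+d}\beta\big((\pi z)\smallsmile(\pi w)\big),\qquad z\in HC^-_n(\cN),
\]
is a Lie bracket of degree $1-d$ on $HC^-_\bullet(\cN)$.
\end{corC}

Two corrections to \cite{FK}, by which we always mean the arXiv version, are explained in Appendix~\ref{compare}. First, the signs in Theorem~B are not the ones printed there, which fail already for $\vp=\mu$ and $\psi=\one$. Ours are those that the definition of a calculus in \cite{FK} requires. Second, the bracket of Theorem~A is defined through a lift of $\zeta$ to the cocyclic complex, and the statement presupposes such a lift. It exists in the situation of Corollary~C, but not for every duality cocycle. Proposition~\ref{nolift} says what remains true without it.

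No result of \cite{FK} is used below. The dual results of that paper, on negative cyclic cohomology and cyclic operads, are not treated here.

\section{Preliminaries}

We work over a field $\K$ of characteristic zero, and all commutators are graded.

\subsection{Mixed complexes}
A mixed complex $(M,b,B)$ is a graded vector space with anticommuting differentials $b$ and $B$ of degrees $1$ and $-1$. For a variable $u$ of degree $2$, its cocyclic complex is $CC^\bullet(M)=(M[[u]],d_u)$ with $d_u=b+uB$. We write $HC^\bullet(M)$ for the cohomology of this complex and $H^\bullet(M)$ for that of $(M,b)$. The exact sequence
\begin{equation}\label{ses}
0\to CC^\bullet(M)[-2]\xrightarrow{\ u\ }CC^\bullet(M)\xrightarrow{\ u=0\ }M\to0
\end{equation}
gives a map $\pi\colon HC^\bullet(M)\to H^\bullet(M)$ and a connecting map $\beta\colon H^\bullet(M)\to HC^{\bullet-1}(M)$. By definition, $\beta[m]=[u^{-1}d_u\tilde m]$ for any power series $\tilde m$ with constant term $m$.

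\subsection{Cartan calculi}
Let $(\g,\delta,\{\cdot,\cdot\})$ be a dg-Lie algebra and $(C,d_C)$ a complex. We write $D$ for the usual differential on linear maps $F\colon\g\to\operatorname{End}C$ and $G\colon\g\otimes\g\to\operatorname{End}C$:
\begin{align*}
(DF)_f&=[d_C,F_f]-(-1)^{|F|}F_{\delta f},\\
(DG)(f,g)&=[d_C,G(f,g)]-(-1)^{|G|}\big(G(\delta f,g)+(-1)^{|f|}G(f,\delta g)\big).
\end{align*}
Given a map $\cL\colon\g\to\operatorname{End}C$ of degree zero, put
\[
(\Delta F)(f,g)=[F_f,\cL_g]-F_{\{f,g\}}.
\]
Thus $\cL$ is a morphism of dg-Lie algebras if and only if $D\cL=0$ and $\Delta\cL=0$. Since $[d_C,\cdot]$ and $\delta$ are derivations of the respective brackets,
\begin{equation}\label{commute}
D\cL=0\quad\Longrightarrow\quad D\Delta=\Delta D .
\end{equation}
In this notation, the definition in \cite[\S3]{FK} takes the following form.

\begin{definition}\label{calculus}
A \emph{homotopy Cartan-Gerstenhaber calculus} on a mixed complex $M$ consists of a dg-Lie algebra $\g$, a product $\smallsmile$ making $\g[-1]$ a unital dg algebra, and operators $\iota_f$, $\cL_f$, $\cS_f$, $\cT(f,g)$ on $M$. These are linear in $f,g\in\g$ and have degrees $|f|+1$, $|f|$, $|f|-1$, $|f|+|g|$. One requires $\iota_1=\id$ and $\iota_{f\smallsmile g}=\iota_f\iota_g$, and, for $\cI=\iota+u\cS$ and $C=CC^\bullet(M)$,
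\begin{equation}\label{axioms}
D\cI=u\cL,\qquad \Delta\cI=D\cT .
\end{equation}
\end{definition}

Applying $D$ to \eqref{axioms} gives first $uD\cL=0$ and then, by \eqref{commute}, $u\Delta\cL=0$. As multiplication by $u$ is injective, $\cL$ makes $CC^\bullet(M)$ a dg module over $\g$.

\section{The induced Lie bracket on cyclic cohomology}

Fix a calculus on $M$. A \emph{duality cocycle}, called a Palladio cocycle in \cite{FK}, is a $b$-cocycle $\zeta\in M^{-1}$ such that $B\zeta$ is a $b$-coboundary and
\[
p_\zeta\colon H^\bullet(\g)\to H^\bullet(M),\qquad f\mapsto(-1)^{|f|}\iota_f\zeta,
\]
is an isomorphism. The cup product on $H^\bullet(M)$ is defined by $p_\zeta(f)\smallsmile p_\zeta(g)=p_\zeta(f\smallsmile g)$.

We recall from \cite{dTVdB,FK} how the bracket is induced. One takes a \emph{lift} of $\zeta$, that is, a cocycle $\hz\in CC^{-1}(M)$ with $\pi[\hz]=[\zeta]$. Twisting the semidirect product $\g\ltimes CC^\bullet(M)[-2]$ by the Maurer-Cartan element $(0,-\hz)$ gives a dg-Lie algebra $\mathfrak d$ with
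\begin{align*}
\partial(f,x)&=\big(\delta f,\ d_ux+(-1)^{|f|}\cL_f\hz\big),\\
[(f,x),(g,y)]&=\big(\{f,g\},\ \cL_fy-(-1)^{|f||g|}\cL_gx\big).
\end{align*}
Since $D\cI=u\cL$, the map
\[
\Psi\colon\mathfrak d\to CC^\bullet(M),\qquad(f,x)\mapsto(-1)^{|f|}\cI_f\hz+ux,
\]
commutes with the differentials. It maps the sequence $0\to CC^\bullet(M)[-2]\to\mathfrak d\to\g\to0$ to \eqref{ses}, and induces the identity and $p_\zeta$ on the cohomology of the outer terms. Hence $\Psi$ is a quasi-isomorphism. The \emph{induced bracket} on $HC^\bullet(M)$ is the bracket of $H^\bullet(\mathfrak d)$, transported along $\Psi$.

\begin{lemma}\label{Lbeta}
For $f\in H^\bullet(\g)$ and $w\in HC^\bullet(M)$, one has
\[
\cL_fw=\beta(\iota_f\pi w)=(-1)^{|f|-1}\beta\big(p_\zeta(f)\smallsmile\pi w\big).
\]
\end{lemma}

\begin{proof}
Represent $f$ and $w$ by cocycles. The constant term of $\cI_fw$ represents $\iota_f\pi w$, and $d_u\cI_fw=u\cL_fw$. This is the first equality. For the second, write $\pi w=p_\zeta(g)$. Since $|f\smallsmile g|=|f|+|g|+1$, we have $p_\zeta(f\smallsmile g)=(-1)^{|f|-1}\iota_fp_\zeta(g)$.
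\end{proof}

\begin{theorem}\label{bracket}
For every lift $\hz$, the induced bracket is
\[
[z,w]=\cL_fw=(-1)^{|z|-1}\beta\big((\pi z)\smallsmile(\pi w)\big),\qquad\text{where }p_\zeta(f)=\pi z .
\]
\end{theorem}

\begin{proof}
Write $z=\Psi(f,x)$ and $w=\Psi(g,y)$ for cocycles of $\mathfrak d$, so that $\pi z=p_\zeta(f)$, and let $\varepsilon=(-1)^{|f||g|}$. Evaluated on $(g,f)$, the axiom $\Delta\cI=D\cT$ reads
\begin{equation}\label{gf}
\cI_{\{f,g\}}-(-1)^{|f|}\cL_f\cI_g=\varepsilon\big([d_u,\cT(g,f)]-\cI_g\cL_f\big).
\end{equation}
Apply this to $\hz$ and use the cocycle condition $(-1)^{|f|}\cL_f\hz=-d_ux$. Modulo coboundaries, we get
\begin{align*}
\Psi[(f,x),(g,y)]-\cL_fw
&=(-1)^{|f|+|g|}\big(\cI_{\{f,g\}}-(-1)^{|f|}\cL_f\cI_g\big)\hz-\varepsilon u\cL_gx\\
&\equiv\varepsilon\big((-1)^{|g|}\cI_gd_u-u\cL_g\big)x\\
&=-\varepsilon\,d_u\cI_gx\equiv0 .
\end{align*}
So $[z,w]=\cL_fw$, and Lemma~\ref{Lbeta} finishes the proof.
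\end{proof}

\section{Calculi and brackets for opposite modules over operads}

Let $(\cO,\mu,e)$ be an operad with multiplication; our conventions are in Appendix~\ref{operads}. Throughout, $\vp\in\cO(p)$ and $\psi\in\cO(q)$. We write $|\vp|=p-1$ and $\sigma=(-1)^{|\vp||\psi|}$.

\subsection{Cyclic opposite modules and their calculus operations}

\begin{definition}[\cite{Kow}]
A \emph{para-cyclic unital opposite $\cO$-module} consists of vector spaces $\cN(n)$ for $n\ge0$, linear maps $t\colon\cN(n)\to\cN(n)$, and linear maps
\[
\vp\bullet_i\colon\cN(n)\to\cN(n-p+1),\qquad 0\le i\le n-p+1,
\]
depending linearly on $\vp$, such that $\one\bullet_i=\id$ and, for $x\in\cN(n)$,
\begin{align}
\vp\bullet_i(\psi\bullet_{i+c}x)&=(\vp\circ_{c+1}\psi)\bullet_ix&&(0\le c<p),\label{m1}\\
\vp\bullet_i(\psi\bullet_jx)&=\psi\bullet_j(\vp\bullet_{i+q-1}x)&&(j<i),\label{m2}\\
t(\vp\bullet_ix)&=\vp\bullet_{i+1}t(x)&&(0\le i\le n-p).\label{m3}
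\end{align}
It is \emph{cyclic} if $t^{n+1}=\id$ on $\cN(n)$.
\end{definition}

In \eqref{m1} and \eqref{m2}, one side is defined exactly when the other is. We put $\cN(n)$ in degree $-n$ and set $\cN(n)=0$ for $n<0$. To absorb the signs, define on $\cN(n)$
\[
\vp_i=(-1)^{|\vp|(i-1)}\vp\bullet_i,\qquad\tau=(-1)^nt,\qquad N=\sum_{j=0}^n\tau^j,\qquad s=e\bullet_0=-e_0 .
\]
Then \eqref{m1}--\eqref{m3} give
\begin{align}
\textstyle\sum_{0\le c<p}\vp_i\psi_{i+c}&=\vp\{\psi\}_i,\label{r1}\\
\vp_i\psi_j&=\sigma\,\psi_j\vp_{i+q-1}&&(j<i),\label{r2}\\
\tau\vp_i&=\vp_{i+1}\tau&&(0\le i\le n-p).\label{r3}
\end{align}
The operators of \cite{Kow,FK} are the following, where $i$ runs over the admissible indices:
\begin{equation}\label{ops}
\begin{aligned}
\cL_\vp&=\sum_{i\ge1}\vp_i+\sum_{0\le j<p}\vp_0\tau^j,&\qquad
\iota_\psi&=(\mu\circ_2\psi)\bullet_0=-\mu_0\psi_1,\\
\cS_\psi&=s\sum_{0\le j<i}\psi_i\tau^j,&
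\cT(\psi,\vp)&=-\sigma\sum_{0\le j<c<p}\vp_0\psi_c\tau^j,\\
b&=-\cL_\mu,&B&=sN .
\end{aligned}
\end{equation}
This $\cT$ is the one of the introduction: the summand of \eqref{TFK} with indices $i,j$, multiplied by $(-1)^{q-1}$, equals $-\sigma\vp_0\psi_c\tau^{j-1}$ with $c=p-1-i+j$.

\subsection{Inverting $1-\tau$}
From now on $\cN$ is cyclic, and $\lambda$ is an indeterminate.

\begin{lemma}\label{cover}
There is a para-cyclic unital opposite $\cO$-module $\tN$, with $\K(\lambda)$-linear structure maps, such that $\tau^{n+1}=\lambda$ on $\tN(n)$ and $\cN$ is a subquotient of $\tN$ over $\K$.
\end{lemma}

\begin{proof}
Let $\tN(n)=\cN(n)\otimes\K(\lambda)^{n+1}$, and let $v_0,\dots,v_n$ be the basis of the second factor. With the convention $v_{n+1}=\lambda v_0$, put
\[
t(x\otimes v_k)=t(x)\otimes v_{k+1},\qquad
\vp\bullet_i(x\otimes v_k)=(\vp\bullet_ix)\otimes
\begin{cases}
v_k&k<i,\\
v_i&i\le k<i+p,\\
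v_{k-p+1}&k\ge i+p.
\end{cases}
\]
Thus $v_k$ marks one place in a row of $n+1$ places. The map $\vp\bullet_i$ replaces the block of $p$ places starting at $i$ by a single place, which inherits the mark if the block contained it. The two sides of \eqref{m1} replace the same block, and those of \eqref{m2} the same two blocks. In \eqref{m3} the block avoids the last place. So both sides move the mark in the same way, and both produce a factor $\lambda$ exactly when $k=n$. Clearly $\tau^{n+1}=t^{n+1}=\lambda$.

The spaces $\cN(n)\otimes\K[\lambda]^{n+1}$ form a submodule, which maps onto $\cN$ by $\lambda\mapsto1$ and $v_k\mapsto1$.
\end{proof}

Consequently, \emph{an identity between sums of products of the operators $\vp_i$ and $\tau$ holds on $\cN$ if it holds on $\tN$}. On $\tN$, both $\tau$ and $1-\tau$ are invertible, with $(1-\tau)^{-1}=N/(1-\lambda)$. We may therefore define
\[
\cH_\psi=\psi_0(\tau-1)^{-1},\qquad\text{so that}\qquad(1-\lambda)\cH_\psi=-\psi_0N,\qquad B=(1-\lambda)\cH_e .
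\]

\begin{prop}\label{key}
On $\tN$ one has
\[
\Delta\cL=0,\qquad\cS_\psi=\cH_e\big(\cL_\psi+(1-\lambda)\cH_\psi\big),\qquad\cT=\Delta\cH .
\]
\end{prop}

\begin{proof}
Let $\cL'_\vp=\sum_{i\ge0}\vp_i$. We claim that
\begin{align}
[\cL'_\vp,\cL'_\psi]&=\cL'_{\{\vp,\psi\}},\label{t1}\\
\cL_\vp(1-\tau)&=(1-\tau)\cL'_\vp,\label{t2}\\
\cS_\psi(1-\tau)&=s\cL'_\psi-B\psi_0,\label{t3}\\
\cT(\psi,\vp)(\tau-1)&=\psi_0\cL'_\vp-\sigma\cL_\vp\psi_0-\{\psi,\vp\}_0 .\label{t4}
\end{align}
These imply the proposition. Indeed, \eqref{t2} says that $\cL$ is conjugate to $\cL'$, so $\Delta\cL=0$ by \eqref{t1}. For the other two assertions, multiply \eqref{t3} and \eqref{t4} on the right by $(1-\tau)^{-1}$ and use $\cL'(1-\tau)^{-1}=(1-\tau)^{-1}\cL$.

For \eqref{t1}, the terms $\vp_i\psi_j$ of $\cL'_\vp\cL'_\psi$ with $i\le j<i+p$ add up to $\cL'_{\vp\{\psi\}}$ by \eqref{r1}, and likewise with $\vp$ and $\psi$ exchanged. All other terms cancel in the commutator by \eqref{r2}.

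Iterating \eqref{r3} gives $\psi_i\tau^i=\tau^i\psi_0$ for every admissible $i$, and hence
\begin{equation}\label{tel}
\sum_{0\le j<i}\psi_i\tau^j(1-\tau)=\psi_i-\tau^i\psi_0 .
\end{equation}
Summing over $i$ and applying $s$ proves \eqref{t3}.

For \eqref{t2} on $\tN(n)$, we may assume $m=n-p+1\ge0$. Then $\tau\vp_m\tau^m=\tau^{m+1}\vp_0=\lambda\vp_0=\vp_0\tau^{p+m}$, so $\tau\vp_m=\vp_0\tau^p$. With \eqref{r3}, this gives
\[
(1-\tau)\cL'_\vp=\sum_{i\ge1}\vp_i(1-\tau)+\vp_0(1-\tau^p)=\cL_\vp(1-\tau).
\]

Finally, by \eqref{tel}, \eqref{r1} and \eqref{r2},
\begin{align*}
\cT(\psi,\vp)(\tau-1)&=\sigma\,\vp\{\psi\}_0-\sigma\sum_{0\le c<p}\vp_0\tau^c\psi_0,\\
\psi_0\cL'_\vp&=\psi\{\vp\}_0+\sigma\sum_{i\ge1}\vp_i\psi_0 .
\end{align*}
Subtracting the second line from the first proves \eqref{t4}.
\end{proof}

\subsection{The homotopy formulae}
Recall that $\delta=-\{\mu,\cdot\}$. An operation $\vp$ is \emph{normalised}, written $\vp\in\bO$, if $\vp\circ_ke=0$ for all $k$.

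\begin{theorem}\label{identities}
For all $\vp,\psi\in\cO$, the following hold on $\cN$:
\begin{align}
[b,\iota_\psi]+\iota_{\delta\psi}&=0,\label{c1}\\
[\iota_\psi,\cL_\vp]-\iota_{\{\psi,\vp\}}&=[b,\cT(\psi,\vp)]-\cT(\delta\psi,\vp)-(-1)^{|\psi|}\cT(\psi,\delta\vp),\label{c2}\\
[b,\cS_\psi]+\cS_{\delta\psi}&=\cL_\psi-[B,\iota_\psi].\label{c3}
\end{align}
If $\vp$ is normalised, then also
\begin{equation}\label{c4}
[\cS_\psi,\cL_\vp]-\cS_{\{\psi,\vp\}}=[B,\cT(\psi,\vp)].
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{cover}, we may work on $\tN$. As $\Delta\cL=0$ and $b=-\cL_\mu$, we have $b^2=0$ and $D\cL=0$, where $D$ now refers to the complex $(\tN,b)$. Evaluate $\cT=\Delta\cH$ on $(\psi,\mu)$. The left side is $(-1)^{|\psi|}\iota_\psi$ by \eqref{ops}, and the right side is $(-1)^{|\psi|}([b,\cH_\psi]-\cH_{\delta\psi})$. Therefore
\[
\iota=D\cH .
\]
Hence $D\iota=0$, which is \eqref{c1}. By \eqref{commute}, $\Delta\iota=D\Delta\cH=D\cT$, which is \eqref{c2}.

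Since $\delta e=0$ and $\iota_e=\id$, we have $[b,\cH_e]=\id$. The Leibniz rule, applied to the formula for $\cS$ in Proposition~\ref{key}, now gives
\[
(D\cS)_\psi=\cL_\psi+(1-\lambda)\cH_\psi-(1-\lambda)\cH_e\iota_\psi=\cL_\psi-\psi_0N-B\iota_\psi .
\]
This is \eqref{c3}, because $(\mu\circ_2\psi)\circ_1e=\psi$ implies $\psi_0N=(-1)^{|\psi|}\iota_\psi B$.

Let $\vp$ be normalised. Then $\{e,\vp\}=0$, and $\vp_0e_c=0$ for $c<p$ by \eqref{m1}. In particular $\cT(e,\vp)=0$, so $\cT=\Delta\cH$ gives $[\cH_e,\cL_\vp]=0$. The same formula for $\cS$ then yields
\[
(\Delta\cS)(\psi,\vp)=\cH_e\big(\Delta\cL+(1-\lambda)\Delta\cH\big)(\psi,\vp)=B\,\cT(\psi,\vp).
\]
This is \eqref{c4}, because $\cT(\psi,\vp)B=0$: for $j<c<p$ one has
\[
\vp_0\psi_c\tau^je_0=\vp_0\psi_ce_j\tau^j=\pm\vp_0e_j\psi_{c-1}\tau^j=0.\qedhere
\]
\end{proof}

The normalised complex is $\bN=\cN/\cE$, where $\cE=\sum_{k\ge1}e_k\cN$ is the subcomplex of degenerate chains. The next lemma completes the proof of Theorem~B.

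\begin{lemma}\label{normal}
For $\vp,\psi\in\bO$, the operators $B$, $\cS_\psi$, $\cL_\vp$, $\iota_\psi$ and $\cT(\psi,\vp)$ descend to $\bN$, and there $B^2=B\cS_\psi=\cS_\psi B=0$.
\end{lemma}

\begin{proof}
Let $\cE'=\cE+e_0\cN$. The operator $\tau$ permutes the subspaces $e_k\cN(n-1)=\tau^ke_0\cN(n-1)$ of $\cN(n)$ cyclically. For $\chi\in\cO(r)$, the relations \eqref{m1} and \eqref{m2} give
\[
\chi_ie_k=\pm\begin{cases}
e_k\chi_{i-1}&k<i,\\
(\chi\circ_{k-i+1}e)_i&i\le k<i+r,\\
e_{k-r+1}\chi_i&k\ge i+r.
\end{cases}
\]
So $s\cE'\subseteq\cE$, and $\chi_i$ preserves both $\cE$ and $\cE'$ if $\chi$ is normalised. Hence $B$ and $\cS_\psi$ map $\cN$ into $\cE'$ and $\cE'$ into $\cE$, which proves the claims about them.

Apart from the $\vp_i$, every summand of $\cL_\vp$, $\iota_\psi$ and $\cT(\psi,\vp)$ has the form $\pm\chi_0\tau^j$, where $j<r$ and $\chi\circ_{k+1}e=0$ for all $k\ne j$. Now $\tau^j$ maps $\cE$ to $\sum_{k\ne j}e_k\cN$, and $\chi_0$ maps this space into $\cE$ by the displayed formula.
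\end{proof}

\subsection{The bracket on negative cyclic homology}\label{last}

\begin{proof}[Proof of Corollary C]
Put $\g^k=\bO(k+1)$ and $M^k=\bN(d-k-1)$, so that $HC^k(M)=HC^-_{d-k-1}(\cN)$. Sorted by powers of $u$, the axiom $D\cI=u\cL$ consists of \eqref{c1}, \eqref{c3} and $[B,\cS_\psi]=0$, and the axiom $\Delta\cI=D\cT$ consists of \eqref{c2} and \eqref{c4}. Moreover $\iota_e=\id$, and the associativity of $\mu$ gives
\[
\iota_\vp\iota_\psi=\big((\mu\circ_2\vp)\circ_1(\mu\circ_2\psi)\big)\bullet_0=\iota_{\vp\smallsmile\psi}.
\]
So we have a homotopy Cartan-Gerstenhaber calculus on $M$.

By duality, $H^k(M)\cong H^k(\g)=0$ for $k\le-2$. Starting from $\zeta_0=\zeta$, we can thus solve $b\zeta_{k+1}=-B\zeta_k$ successively, the right side being a cocycle of degree $-2k-2$. Hence $\zeta$ is a duality cocycle with lift $\sum_k\zeta_ku^k$, and Theorem~\ref{bracket} applies. A class $z\in HC^-_n(\cN)$ has $|z|=d-n-1$, which gives the sign and the degree in the statement. If the cup product is transported along $\vp\mapsto\iota_\vp\zeta$ instead of $p_\zeta$, the bracket is multiplied by $-1$ and is again a Lie bracket.
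\end{proof}

\appendix

\section{Operadic conventions}\label{operads}

Operads are non-symmetric and $\K$-linear, with partial compositions $\circ_i$ and identity $\one\in\cO(1)$. A multiplication consists of $\mu\in\cO(2)$ and $e\in\cO(0)$ with $\mu\circ_1\mu=\mu\circ_2\mu$ and $\mu\circ_1e=\mu\circ_2e=\one$. As in \cite{Kow,FK},
\begin{gather*}
\vp\{\psi\}=\sum_{i=1}^p(-1)^{|\psi|(i-1)}\vp\circ_i\psi,\qquad
\{\vp,\psi\}=\vp\{\psi\}-(-1)^{|\vp||\psi|}\psi\{\vp\},\\
\vp\smallsmile\psi=(\mu\circ_2\vp)\circ_1\psi .
\end{gather*}

We use the following standard facts, which are needed to state the results. With the differential $\pm\{\mu,\cdot\}$, the operad is a dg-Lie algebra when graded by $|\cdot|$, and a dg algebra with unit $e$ when graded by arity \cite{Ger,MS}. The normalised operations form a quasi-isomorphic subcomplex $\bO$, closed under bracket and product.

A cyclic unital opposite module is a cyclic vector space, with faces $\mu\bullet_i$ and $\mu\bullet_0t$ and degeneracies $e\bullet_k$ for $k\ge1$ \cite[Prop.~3.5]{Kow}. Its simplicial boundary is $b$, and Connes' operator induces $B=sN$ on $\bN$. As for any cyclic vector space, $\cE$ is an acyclic subcomplex, and $(\bN,b,B)$ is a mixed complex computing $H_\bullet(\cN)$ and $HC^-_\bullet(\cN)$ \cite{Lod}.

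\section{Signs and lifts}\label{compare}

This appendix is not needed for the proofs above.

\subsection{The signs in Theorem B}
In terms of the operator $T$ of \eqref{TFK}, the identities \eqref{c2} and \eqref{c4} read
\begin{align*}
[\iota_\psi,\cL_\vp]-\iota_{\{\psi,\vp\}}&=(-1)^{q-1}[b,T(\vp,\psi)]+T(\{\mu,\vp\},\psi)+(-1)^qT(\vp,\{\mu,\psi\}),\\
[\cS_\psi,\cL_\vp]-\cS_{\{\psi,\vp\}}&=(-1)^{q-1}[B,T(\vp,\psi)].
\end{align*}
In \cite[Thm.~B]{FK}, the three coefficients in the first line are $1$, $-1$, $(-1)^p$, and the coefficient in the second line is $1$. Both versions can be tested on the Hochschild chains of an algebra $A$.

For $\vp=\mu$ and $\psi=\one$, one has $T(\mu,\cdot)=\iota$, $\{\mu,\one\}=\mu$ and $[b,\iota_\one]=\iota_\mu$. The left side of the first line is then zero, whereas the printed right side is $2\iota_\mu$. For $\vp\in\bO(2)$ and $\psi=a\in A=\cO(0)$, the left side of the second line sends $x\in A=\cN(0)$ to $-1\otimes\vp(x,a)$, whereas $[B,T(\vp,a)]$ sends it to $1\otimes\vp(x,a)$.

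\subsection{Lifts of duality cocycles}
In \cite[\S4]{FK}, the existence of a lift is deduced from the vanishing of $[B\zeta]$ in $H^\bullet(M)$. What is needed is its vanishing in $HC^\bullet(M)$, which is a stronger condition.

For an example, let $M$ have the basis $\zeta,\alpha,\eta,\theta$ in degrees $-1,-2,-3,-4$, with $B\zeta=b\eta=\alpha$, $B\eta=\theta$, and all other values of $b$ and $B$ zero. Let $\g[-1]$ be the exterior algebra on one generator $\xi$ of degree $-3$. Let $\iota_\xi$ send $\zeta$ to $\theta$ and the other basis vectors to zero, and let $\delta$, $\{\cdot,\cdot\}$, $\cL$, $\cS$, $\cT$ vanish. Then $\zeta$ is a duality cocycle. It has no lift, since $d_u(\zeta+cu\eta)=(1+c)u\alpha+cu^2\theta$ is nonzero for every $c\in\K$.

Without a lift, $\mathfrak d$ and the induced bracket are not defined. The formula of Theorem~A still makes sense, and it has the following properties; compare \cite{Men,CEL}.

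\begin{prop}\label{nolift}
For any duality cocycle, the operation $[z,w]=(-1)^{|z|-1}\beta((\pi z)\smallsmile(\pi w))$ satisfies
\[
[[z,w],v]=[z,[w,v]]-(-1)^{|z||w|}[w,[z,v]].
\]
It is a Lie bracket if the cup product is graded commutative on the cohomology of $\g[-1]$.
\end{prop}

\begin{proof}
Let $\pi z=p_\zeta(f)$ and $\pi w=p_\zeta(g)$. By Lemma~\ref{Lbeta}, $[z,\cdot]=\cL_f$. On $H^\bullet(M)$ we have $\cL_f=[B,\iota_f]$, and $B$ kills both $\zeta$ and $\iota_f\zeta=\pm\pi z$. So $\cL_f\zeta=0$ in $H^\bullet(M)$. The constant term of \eqref{gf}, applied to $\zeta$, then gives $p_\zeta(\{f,g\})=\cL_fp_\zeta(g)=\pi[z,w]$. The asserted identity is therefore $\cL_{\{f,g\}}=[\cL_f,\cL_g]$. Antisymmetry follows from $f\smallsmile g=(-1)^{(|f|+1)(|g|+1)}g\smallsmile f$.
\end{proof}

\end{document}
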